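\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A short proof of the local relations in doubly laced crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Sternberg proved that two raising operators defined at a vertex
    of a doubly laced highest weight crystal satisfy a relation of
    degree 2, 4, 5 or 7 there, and that this relation is the only
    shortest one.  We prove his theorem by counting steps of walks in
    $\mathbb{Z}^{2}$, with no tableaux and no enumeration of operator
    sequences.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara \cite{K1} attached a colored directed graph, the crystal
graph, to each integrable highest weight module of a symmetrizable
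Kac--Moody algebra $\mathfrak{g}$.  Stembridge \cite{Stem} showed
that when $\mathfrak{g}$ is simply laced, two edges leading up from a
vertex extend to paths that meet after two or four steps.  He also
conjectured what happens when $\mathfrak{g}$ is \emph{doubly laced},
meaning that each pair of simple roots has type $A_{1}\times A_{1}$,
$A_{2}$ or $C_{2}$.  Sternberg \cite{Ster} proved the conjecture.

By a \emph{relation above} a vertex $v$ we mean an equality
$Ev=E'v\neq0$, where $E$ and $E'$ are words in two raising operators
$e_{i},e_{j}$, one applying $e_{i}$ first and the other $e_{j}$ first.
Comparing weights shows that the two words have the same length,
called the \emph{degree}.  These are the equalities to which the
uniqueness clauses of \cite[Theorem 1]{Ster} refer; see
\cite[\S4]{Ster}.

\begin{theorem}[Sternberg]\label{thm:main}
    Let $\mathcal{B}$ be the crystal of an irreducible integrable
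    highest weight module over a doubly laced algebra.  Suppose that
    $v\in\mathcal{B}$, $i\neq j$, $e_{i}v\neq0$ and $e_{j}v\neq0$.
    Up to interchanging $i$ and $j$, one of the following holds, with
    all terms nonzero:
    \begin{enumerate}
        \item $e_{i}e_{j}v=e_{j}e_{i}v$;
        \item $e_{i}e_{j}^{2}e_{i}v=e_{j}e_{i}^{2}e_{j}v$;
        \item $e_{i}e_{j}^{3}e_{i}v=e_{j}e_{i}e_{j}e_{i}e_{j}v
        =e_{j}^{2}e_{i}^{2}e_{j}v$;
        \item $e_{i}e_{j}^{3}e_{i}^{2}e_{j}v
        =e_{i}e_{j}^{2}e_{i}e_{j}e_{i}e_{j}v
        =e_{j}e_{i}^{2}e_{j}^{3}e_{i}v
        =e_{j}e_{i}e_{j}e_{i}e_{j}^{2}e_{i}v$.
    \end{enumerate}
    The case can be chosen so that every relation above $v$ of degree
    at most $2$, $4$, $5$ or $7$, respectively, equates two of the
    words displayed in it.  The same is true of the lowering
    operators $f_{i},f_{j}$.
\end{theorem}

Sternberg's proof quotes \cite{Stem} for type $A_{2}$ and uses
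symplectic tableaux for type $C_{2}$.  It follows blocks in the
signatures of a tableau to learn which entries are changed, proves
nonvanishing separately in each case, and obtains uniqueness by
inspecting trees of operator sequences of depth up to seven.  The
relations were later rederived, in refined forms, on the way to local
axioms for these crystals.  Danilov, Karzanov and Koshevoy
\cite{DKK1,DKK2} used new combinatorial models, and Tsuchioka
\cite{T} used Lusztig's parametrization.

We keep Sternberg's idea of splitting each operator into two kinds of
move and comparing how often each move occurs.  Our statistics $p,q$
obey the same rules as two differences of his tableau statistics, and
our cases are those of his Table 1.  There are two simplifications.
First, we work in Kashiwara's coordinates, where each move subtracts
$1$ from its own coordinate.  Equality of endpoints is then immediate,
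nonvanishing is checked once, and type $A_{2}$ is covered by the same
argument.  Second, a counting inequality (Sublemma \ref{sub:count})
replaces the trees.  Apart from basic properties of crystal bases, we
quote only Kashiwara's embedding theorem, which holds in every type
and here takes the place of the tableau model.

\section{Background on rank two crystals}

Let the simple roots be $\alpha_{1},\alpha_{2}$, with coroots
$h_{1},h_{2}$.  Put $i_{k}=2$ for odd $k$ and $i_{k}=1$ for even $k$.
For a finitely supported sequence $x=(x_{1},x_{2},\dots)$, set
\[
    \sigma_{k}(x)=x_{k}+\sum_{l>k}
    \langle h_{i_{k}},\alpha_{i_{l}}\rangle\,x_{l}.
\]

\begin{theorem}[Kashiwara]\label{thm:emb}
    The vertices of a highest weight crystal $\mathcal{B}(\lambda)$
    can be identified with distinct finitely supported sequences of
    nonnegative integers, the highest vertex having all $x_{k}=0$, so
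    that the following holds.  Given $x$ and $i$, let $\mu$ be the
    maximum of $\sigma_{k}(x)$ over the $k$ with $i_{k}=i$, and let
    $K$ be the set of those $k$ that attain it.
    \begin{itemize}
        \item If $f_{i}x\neq0$, then $f_{i}$ adds $1$ to $x_{\min K}$.
        \item If $\mu=0$, then $e_{i}x=0$.  If $\mu>0$, then $e_{i}$
        subtracts $1$ from $x_{\max K}$.
    \end{itemize}
\end{theorem}

For $\mathcal{B}(\infty)$ this is the embedding of \cite{K2}, as
written out in \cite[\S2.4]{NZ}.  It passes to $\mathcal{B}(\lambda)$
through the standard injection into $\mathcal{B}(\infty)$, which
commutes with each $e_{i}$, and with each $f_{i}$ wherever $f_{i}$ is
nonzero; see \cite{K1} or \cite[\S\S2.2, 3.2]{N}.

\begin{lemma}\label{lem:reduce}
    Theorem \ref{thm:main} follows from its statement about raising
    operators in types $A_{2}$ and $C_{2}$.
\end{lemma}

\begin{proof}
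    The component of $v$ under the edges colored $i$ and $j$ is the
    crystal of a finite-dimensional irreducible module for the
    corresponding rank two algebra \cite{K1}.  Reversing its arrows
    gives the crystal of the dual module, so we may ignore the
    lowering operators.  In type $A_{1}\times A_{1}$ the component is
    a product of two strings, and case (1) holds.
\end{proof}

From now on $\langle h_{2},\alpha_{1}\rangle=-1$ and
$\langle h_{1},\alpha_{2}\rangle=-m$, where $m=1$ in type $A_{2}$ and
$m=2$ in type $C_{2}$.

\section{Analysis of a generic vertex}

Define four statistics by
\[
    p=mx_{3}-x_{2}-x_{4},\qquad q=x_{2}-x_{1}-x_{3},\qquad
    r=x_{4},\qquad s=x_{3}-x_{4}.
\]
If $x_{k}=0$ for all $k\geq5$, the definition of $\sigma_{k}$ gives
\begin{equation}\label{eq:sigma}
    \sigma_{1}=s-q,\quad \sigma_{2}=r-p,\quad \sigma_{3}=s,\quad
    \sigma_{4}=r,\quad \sigma_{k}=0\ \ (k\geq5).
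\end{equation}

\begin{lemma}\label{lem:moves}
    Every vertex has $r,s\geq0$, and $r=0$ if $m=1$.  The raising
    operators act by the following four moves, except that the result
    is $0$ when the move would make $r$ or $s$ negative.
    \[
    \begin{array}{c|c|c|c|c}
        \text{operator} & \text{sign condition} & \text{move} &
        \text{subtracts $1$ from} & \text{change in }(p,q,r,s)\\
        \hline
        e_{1} & p\geq0 & A & x_{4} & (1,0,-1,1)\\
        e_{1} & p<0    & a & x_{2} & (1,-1,0,0)\\
        e_{2} & q\geq0 & B & x_{3} & (-m,1,0,-1)\\
        e_{2} & q<0    & b & x_{1} & (0,1,0,0)
    \end{array}
    \]
\end{lemma}

\begin{proof}
    We claim that every vertex satisfies $x_{2}\geq x_{3}\geq x_{4}$
    and $x_{k}=0$ for $k\geq5$, with $x_{4}=0$ if $m=1$.  (This is the
    easy inclusion in \cite[Theorem 4.1]{NZ}.)  The highest vertex
    does, so it is enough to apply $f_{i}$ to a vertex that does.
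    There $r,s\geq0$, so by \eqref{eq:sigma} one of
    $x_{1},\dots,x_{4}$ is raised.  If it is $x_{3}$, then $q>0$, and
    hence $x_{2}>x_{3}$.  If it is $x_{4}$, then
    $0<p\leq(m-1)x_{3}-x_{4}$, and hence $m=2$ and $x_{3}>x_{4}$.
    The claim follows.

    Now apply Theorem \ref{thm:emb} to \eqref{eq:sigma}.  If $p<0$,
    then $\sigma_{2}>\sigma_{4}\geq0$ and $e_{1}$ lowers $x_{2}$.  If
    $p\geq0$, then $\mu=r$, so $e_{1}$ gives $0$ when $r=0$ and
    lowers $x_{4}$ otherwise.  The same argument applies to $e_{2}$,
    with $q,s,x_{1},x_{3}$ in place of $p,r,x_{2},x_{4}$.
\end{proof}

Fix a vertex $v$ with $e_{1}v\neq0$ and $e_{2}v\neq0$.  Below, $p$ and
$q$ denote the values at $v$.  If $p\geq0$, then $r>0$ at $v$, and so
$m=2$.

A \emph{walk} is a sequence of raising operators that does not kill
$v$.  We record it as the word of its moves, \emph{from left to right
in the order they are made}.  Since the four moves lower four
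different coordinates, two walks end at the same vertex exactly when
they are rearrangements of each other.  Thus a relation above $v$ is a
pair $(P,Q)$ of walks with the same letters, counted with
multiplicity, where $P$ begins with $A$ or $a$, and $Q$ begins with
$B$ or $b$.

Call the first two statistics of a vertex its \emph{position}.  After
$n_{A},n_{a},n_{B},n_{b}$ moves of the four kinds, a walk has position
\begin{equation}\label{eq:pos}
    (\,p+n_{A}+n_{a}-mn_{B},\ \ q+n_{B}+n_{b}-n_{a}\,).
\end{equation}
The next observation lets us forget the other two statistics.

\begin{sublemma}\label{sub:nonzero}
    Suppose that a word obeys the sign conditions when started at
    $(p,q)$.  Suppose also that $A$ occurs at most once, and only if
    $p\geq0$; that $B$ occurs at most twice, and only if $q\geq0$;
    and that any second $B$ comes after an $A$.  Then the word is a
    walk.
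\end{sublemma}

\begin{proof}
    The move $A$ transfers a unit from $r$ to $s$, the move $B$
    removes a unit from $s$, and $a,b$ affect neither.  Since
    $e_{1}v,e_{2}v\neq0$, we start with $r\geq1$ if $p\geq0$, and with
    $s\geq1$ if $q\geq0$.  So $r$ and $s$ never become negative.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We show that Table \ref{tab} lists exactly the relations of least
degree above $v$, and that the operators commute at all other
positions.  The words in the table use $A$ and $B$ as Sublemma
\ref{sub:nonzero} requires, so to see that they are walks we need only
follow their positions.

\begin{table}[ht]
    $
    \begin{array}{c|c|c|c}
        \text{position of }v & \text{degree} & P & Q\\
        \hline
        p<0,\ q=0    & 4 & abBa & Baab\\
        p=1,\ q\geq0 & 4 & ABBa & BaAB\\
        p=0,\ q>0    & 5 & ABBaa,\ ABaBa & BaaAB\\
        p=0,\ q=0    & 7 & ABBaaab,\ ABaBaab & BaaAbBa,\ BaabABa
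    \end{array}
    $
    \medskip
    \caption{The shortest relations above $v$}\label{tab}
\end{table}

\begin{lemma}\label{lem:2}
    If $(p,q)$ is in no row of Table \ref{tab}, then
    $e_{1}e_{2}v=e_{2}e_{1}v\neq0$.
\end{lemma}

\begin{proof}
    Applying $e_{1}$ to $v$ changes which move $e_{2}$ makes only if
    $p<0$ and $q=0$.  Applying $e_{2}$ changes which move $e_{1}$
    makes only if $q\geq0$ and $0\leq p<m$.  Both situations are
    excluded, so the two moves available at $v$ obey the sign
    conditions in either order.  Apply Sublemma \ref{sub:nonzero}.
\end{proof}

\begin{lemma}\label{lem:4}
    If $p<0$ and $q=0$, the only shortest relation is $(abBa,Baab)$.
\end{lemma}

\begin{proof}
    Since $p+1-m<0$, both words are walks:
    \begin{gather*}
        (p,0)\xrightarrow{a}(p+1,-1)\xrightarrow{b}(p+1,0)
        \xrightarrow{B}(p+1-m,1)\xrightarrow{a}(p+2-m,0),\\
        (p,0)\xrightarrow{B}(p-m,1)\xrightarrow{a}(p+1-m,0)
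        \xrightarrow{a}(p+2-m,-1)\xrightarrow{b}(p+2-m,0).
    \end{gather*}
    In any relation, $P$ begins with $a$ and $Q$ with $B$.  So $P$
    contains a $B$, and by \eqref{eq:pos} its first $B$ is preceded by
    at least as many $b$'s as $a$'s.  Hence $Q$ contains a $b$, and by
    \eqref{eq:pos} at least two $a$'s precede it.  Degree at most $4$
    therefore forces $Q=Baab$.  Then $P$ has just one $b$, so it
    begins $abB$ and equals $abBa$.
\end{proof}

The other three rows rest on one count.  In all of them $m=2$, the
walk $P$ begins with $A$, and $Q$ begins with $B$.  In particular $Q$
contains an $A$.

\begin{sublemma}\label{sub:count}
    Let $p\in\{0,1\}$ and $q\geq0$, and let $(P,Q)$ be a relation.
    \begin{enumerate}
        \item[(i)] The $n$th $a$ of $P$ is preceded by at least
        $(n+p+1)/2$ letters $B$.
        \item[(ii)] Let $k\geq1$ be the number of $B$'s before the
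        first $A$ of $Q$.  At least $2k-p$ letters $a$ come before
        this $A$, and some $B$ comes after it.
    \end{enumerate}
\end{sublemma}

\begin{proof}
    Just before the $n$th $a$ of $P$, the first entry of
    \eqref{eq:pos} is negative and is at least $p+1+(n-1)-2n_{B}$.
    This gives (i).  Just before the first $A$ of $Q$, that entry is
    $p+n_{a}-2k\geq0$.  So $Q$, and hence $P$, has at least
    $2k-p\geq1$ letters $a$.  By (i) with $n=2k-p$, the walk $P$, and
    hence $Q$, has more than $k$ letters $B$.
\end{proof}

\begin{lemma}\label{lem:45}
    If $p=1$ and $q\geq0$, or if $p=0$ and $q>0$, the shortest
    relations are those in Table \ref{tab}.
\end{lemma}

\begin{proof}
    For $p=1$ the two walks are
    \begin{gather*}
        (1,q)\xrightarrow{A}(2,q)\xrightarrow{B}(0,q+1)
        \xrightarrow{B}(-2,q+2)\xrightarrow{a}(-1,q+1),\\
        (1,q)\xrightarrow{B}(-1,q+1)\xrightarrow{a}(0,q)
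        \xrightarrow{A}(1,q)\xrightarrow{B}(-1,q+1).
    \end{gather*}
    For $p=0$ and any $q\geq0$ we have
    \begin{gather}
        (0,q)\xrightarrow{A}(1,q)\xrightarrow{B}(-1,q+1)
        \xrightarrow{Ba\text{ or }aB}(-2,q+1)\xrightarrow{a}(-1,q),
        \label{eq:P}\\
        (0,q)\xrightarrow{B}(-2,q+1)\xrightarrow{a}(-1,q)
        \xrightarrow{a}(0,q-1),\label{eq:Q}
    \end{gather}
    where the double step passes through $(-3,q+2)$ or $(0,q)$.  If
    $q>0$, then \eqref{eq:Q} continues by $A$ to $(1,q-1)$ and by $B$
    to $(-1,q)$.

    In any relation, $Q$ contains $Ba^{2-p}AB$ as a subsequence, by
    Sublemma \ref{sub:count}(ii).  Degree at most $5-p$ forces $Q$ to
    be this word.  Then $P$ is $A$ followed by a rearrangement of
    $BBa^{2-p}$.  By (i), its first $a$ comes after a $B$ and its last
    $a$ comes after both.  This leaves $ABBa$ for $p=1$, and $ABBaa$
    and $ABaBa$ for $p=0$.
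\end{proof}

\begin{lemma}\label{lem:7}
    If $p=q=0$, the shortest relations are those in Table \ref{tab}.
\end{lemma}

\begin{proof}
    The walks \eqref{eq:P} and \eqref{eq:Q} continue, respectively, as
    \begin{gather*}
        (-1,0)\xrightarrow{a}(0,-1)\xrightarrow{b}(0,0),\\
        (0,-1)\xrightarrow{Ab\text{ or }bA}(1,0)
        \xrightarrow{B}(-1,1)\xrightarrow{a}(0,0),
    \end{gather*}
    where the double step passes through $(1,-1)$ or $(0,0)$.

    Let $(P,Q)$ be any relation, and let $k$ be as in Sublemma
    \ref{sub:count}(ii).  Just before the $(k+1)$st $B$ of $Q$, the
    second entry of \eqref{eq:pos} is nonnegative, so at that moment
    \begin{equation}\label{eq:squeeze}
        2k\leq n_{a}\leq k+n_{b}.
    \end{equation}
    Hence $Q$ contains a $b$, and so does $P$.  Suppose that $n$
    letters $a$ and $l$ letters $B$ precede the first $b$ of $P$.
    Then $n\geq l+1$ by \eqref{eq:pos}, and $2l\geq n+1$ by (i).  Thus
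    $l\geq2$ and $n\geq3$, and the degree is at least $7$.

    If it equals $7$, then $P$ consists of $A$, a rearrangement of
    $BBaaa$, and $b$, in that order.  By (i), its first $a$ comes
    after a $B$ and its second $a$ after both, so $P$ is $ABBaaab$ or
    $ABaBaab$.  Since $Q$ also has a single $b$, \eqref{eq:squeeze}
    gives $k=n_{b}=1$ and $n_{a}=2$.  So $Q$ consists of $B$, a
    rearrangement of $aaAb$, and $Ba$.  Both of these middle $a$'s
    precede $A$, by (ii), and both precede $b$, by \eqref{eq:pos}.
    Hence $Q$ is $BaaAbBa$ or $BaabABa$.
\end{proof}

Finally, replace $A,a$ by $e_{1}$ and $B,b$ by $e_{2}$, and reverse
each word to write it as a composition.  With $j=1$ and $i=2$, the
first two rows of Table \ref{tab} become case (2) of Theorem
\ref{thm:main}, the third becomes case (3), and the fourth becomes
case (4).  Lemma \ref{lem:2} is case (1).  By Lemma \ref{lem:reduce},
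the theorem is proved. \qed

\begin{example}
    In type $C_{2}$, let $\lambda$ be the sum of the fundamental
    weights.  The lowest vertex has $(x_{1},\dots,x_{4})=(1,3,2,1)$,
    so $p=q=0$ and $r=s=1$.  Each walk in the last row of Table
    \ref{tab} uses one $b$, three $a$'s, two $B$'s and one $A$, and
    so ends at the highest vertex.
\end{example}

\section{Further work}

The lower bounds in Lemmas \ref{lem:4}--\ref{lem:7} were obtained
before any restriction on the degree.  They show that a relation above
$v$ of any degree uses each of the four moves at least as often as the
shortest one.  This compares coordinates only, and does not provide a
least upper bound in the crystal order; Lynch \cite{L} showed that
crystals of type $C_{2}$ need not be lattices.

Theorem \ref{thm:emb} also applies in type $G_{2}$, where it gives six
coordinates and three moves for each operator.  It would be
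interesting to know whether inequalities like those of Sublemma
\ref{sub:count} determine the shortest relations there.

\begin{thebibliography}{99}

\bibitem{DKK1} V.~I. Danilov, A.~V. Karzanov and G.~A. Koshevoy,
\emph{On the structure of regular $B_{2}$-type crystals},
arXiv:math/0611641.

\bibitem{DKK2} V.~I. Danilov, A.~V. Karzanov and G.~A. Koshevoy,
\emph{$B_{2}$-crystals: axioms, structure, models}, J. Combin. Theory
Ser. A \textbf{116} (2009), 265--289; erratum, arXiv:1912.12697.

\bibitem{K1} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue
of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991),
465--516.

\bibitem{K2} M.~Kashiwara, \emph{The crystal base and Littelmann's
refined Demazure character formula}, Duke Math. J. \textbf{71} (1993),
839--858.

\bibitem{L} M.~Lynch, \emph{Relations in doubly laced crystal graphs
via discrete Morse theory}, arXiv:1810.04696.

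\bibitem{N} T.~Nakashima, \emph{Polyhedral realizations of crystal
bases for integrable highest weight modules}, J. Algebra \textbf{219}
(1999), 571--597; arXiv:math/9806085.

\bibitem{NZ} T.~Nakashima and A.~Zelevinsky, \emph{Polyhedral
realizations of crystal bases for quantized Kac--Moody algebras}, Adv.
Math. \textbf{131} (1997), 253--278; arXiv:q-alg/9703045.

\bibitem{Stem} J.~R. Stembridge, \emph{A local characterization of
simply-laced crystals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
4807--4823.

\bibitem{Ster} P.~Sternberg, \emph{On the local structure of doubly
laced crystals}, J. Combin. Theory Ser. A \textbf{114} (2007),
809--824; arXiv:math/0603547.

\bibitem{T} S.~Tsuchioka, \emph{A local characterization of $B_{2}$
regular crystals}, arXiv:1710.09622.

\end{thebibliography}

\end{document}
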